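\documentclass[aps,pra,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb,braket}

\begin{document}

\title{Pulse shaping in quantum dot-cavity single photon sources: an exact limit to multi-photon suppression and the pulses that reach it}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A quantum dot in a cavity emits single photons on demand, but the pulse that excites it can also excite it twice. A narrow cavity is known to suppress this error for standard pulses. Here we determine how far the suppression can be taken. From conservation of the excitation number we derive the inequality $g^{(2)}\geq(1-\chi)^2/(2\bar nN_c+\Theta^2)$, where $N_c$ is the emitted photon number, $\chi\leq1$ is its logarithmic slope with pump power, and $\bar n$ and $\Theta$ are the photon number and absolute area of the pulse. The inequality holds for any pulse shape and duration, at any cavity and phonon coupling, and with the biexciton included. We then show that ordinary $\pi$ pulses miss this limit by a full power of the pulse duration, and we construct resonant pulses that reach it. For a two-level dot in the short-pulse limit they attain the bound, including its constant, at any temperature, up to a relative correction of the order of the background decay rate divided by the cavity decay rate. These pulses reduce the multi-photon error from second to third order in the duration, and the phonon-induced inversion error from second to fourth order.
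\end{abstract}
\maketitle

\section{Introduction}

Photonic quantum information processing needs sources that deliver one photon per trigger, always in the same state. Semiconductor quantum dots (QDs) in optical cavities are among the best such sources~\cite{senellart,ding}. Phonon scattering limits their efficiency and indistinguishability even if the QD is inverted instantaneously~\cite{ilessmith}, and a real pulse adds further errors. In particular, the QD can emit during the pulse and be excited again. In a flat photonic reservoir the probability of this event is linear in the pulse duration~\cite{fischer}. Gustin and Hughes showed that a cavity suppresses it once the pulse is shorter than the cavity lifetime, and they calculated upper limits to the source fidelity for Gaussian $\pi$ pulses~\cite{gustin18}.

Several other remedies have been developed. Two-photon excitation of the biexciton gives an error quadratic in the duration~\cite{hanschke}. Phonon-assisted~\cite{cosacchi,gustin20}, two-color~\cite{vannucci} and swing-up~\cite{heinisch} pulses have been studied numerically in cavities. The extra photon can also be reduced by spectral filtering~\cite{sbresny} or by interference with leaked laser light~\cite{gonzalez,zahalka}. Each of these studies treats a particular family of pulses. To our knowledge, neither a limit to the purity that covers all pulses nor a pulse that reaches such a limit has been given.

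In this work, we obtain both. The limit is an exact inequality between the purity, the brightness and the photon number of the pulse. It allows an error cubic in the duration, whereas the Gaussian pulses of Ref.~\cite{gustin18} give a quadratic one. We construct pulses with the cubic law and show that they attain the limit. Two earlier ideas enter. First, conservation laws and field fluctuations are known to impose errors of order $1/\bar n$ on qubit gates~\cite{ozawa,gea,igeta}. Our inequality has the same origin, but it concerns the photon statistics of a dissipative source with phonons. Second, the condition that removes the quadratic error coincides, for resonant $\pi$ pulses, with the condition for first-order cancellation of a static detuning in composite and shaped pulses~\cite{cummins,pasini,zeng}. Its use against re-excitation appears to be new.

The paper proceeds as follows. Section~\ref{model} defines the model and the figures-of-merit, and Sec.~\ref{limit} derives the limit. Section~\ref{short} gives a short-pulse theory with controlled remainders. In Sec.~\ref{optimal} we construct the optimal pulses and compare them with Gaussian ones, and Sec.~\ref{conc} concludes. Three appendices contain the convergence estimate, the existence proof for the optimal pulse, and a lemma on background emission.

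\section{Model of the driven QD-cavity system}\label{model}

We set $\hbar=1$, make the rotating-wave approximation, and work in the frame of the cavity frequency. The collected light is a continuum with operators $c(\omega)$ and spectral function $J(\omega)$. In the interaction picture of this continuum,
\begin{equation}\label{H}
H(t)=H_0+\Big\{S^\dagger\Big[\frac{\Omega(t)}{2}+A(t)\Big]+\text{H.c.}\Big\},
\end{equation}
where $A(t)=\int d\omega\sqrt{J(\omega)}\,e^{-i\omega t}c(\omega)$. The complex Rabi frequency $\Omega(t)$ vanishes outside $[0,T]$ and is otherwise arbitrary. The lowering operator of the QD is $S=\sigma^-=\ket{g}\bra{e}$ for two levels. In the biexciton model of Ref.~\cite{gustin18} it is $S=\ket{g}\bra{x}+\ket{x}\bra{xx}$. In both cases $\|S\|=1$.

The term $H_0$ contains the QD levels, the phonons, the uncollected photon modes, and their couplings. We need only two of its properties: it commutes with every $c(\omega)$, and it conserves the total excitation number
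\begin{equation}
Q=N+Q',\qquad N=\int d\omega\,c^\dagger(\omega)c(\omega).
\end{equation}
Here $Q'\geq0$ counts excitons and uncollected photons. Initially $Q=0$. The phonon state is purified, so that the total state is a vector $\Psi$.

A cavity mode $a$ with coupling $g$ and decay rate $\kappa$ is equivalent to~\cite{dalton}
\begin{equation}\label{J}
J(\omega)=\frac{1}{2\pi}\frac{g^2\kappa}{\omega^2+\kappa^2/4},
\end{equation}
and at long times $N$ is the number of photons that have left the cavity. A passive filter with transmission $\mathcal T(\omega)$ splits the continuum in two. It is included by replacing $J$ with $\mathcal TJ$ and assigning the rejected part to $H_0$.

\subsection{Figures-of-merit}

After the emission is complete, we define
\begin{equation}
N_c=\langle N\rangle,\quad G=\langle N(N-1)\rangle,\quad g^{(2)}=G/N_c^2 .
\end{equation}
The indistinguishability of Ref.~\cite{gustin18} can be written as
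\begin{equation}\label{I}
1-\mathcal I=\frac{N_c^2+G-\mathrm{Tr}\,\mathsf G_1^2}{2N_c^2-n_{\rm coh}^2},
\end{equation}
where $\mathsf G_1(t,t')=\kappa\langle a^\dagger(t)a(t')\rangle$ and $n_{\rm coh}=\kappa\int|\langle a\rangle|^2dt\leq N_c$. The kernel $\mathsf G_1$ is positive with trace $N_c$, so $1-\mathcal I\geq g^{(2)}/2$. Any lower limit to $g^{(2)}$ is thus also an upper limit to $\mathcal I$.

We also use the slope of the Rabi curve. Rescaling the pulse as $\Omega\to s\Omega$, we define
\begin{equation}
\chi=\frac{d\ln N_c}{d\ln s^2}\bigg|_{s=1}.
\end{equation}
A weakly driven source has $\chi=1$. A source operated at a brightness maximum has $\chi=0$.

\subsection{Photon number of the pulse}

Let $f(\omega)$ be defined by
\begin{equation}\label{f}
\int d\omega\sqrt{J(\omega)}\,f(\omega)e^{-i\omega t}=\frac{\Omega(t)}{2},
\end{equation}
and let
\begin{equation}
\bar n=\int d\omega\,|f(\omega)|^2,\qquad \Theta=\int dt\,|\Omega(t)| .
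\end{equation}
Physically, $\bar n$ is the number of laser photons needed to produce $\Omega(t)$ through the collected channel. It is a property of $\Omega$ and $J$, and the QD need not actually be driven in this way. For the cavity, Parseval's theorem gives
\begin{equation}\label{nbar}
\bar n=\frac{1}{4g^2\kappa}\int dt\Big(|\dot\Omega|^2+\frac{\kappa^2}{4}|\Omega|^2\Big).
\end{equation}

\section{Limit to simultaneous efficiency and purity}\label{limit}

In this section we show that every pulse with finite $\bar n$ and $\chi\leq1$ obeys
\begin{equation}\label{main}
\boxed{\,g^{(2)}\geq\frac{(1-\chi)^2}{2\bar nN_c+\Theta^2}\,}
\end{equation}
No perturbative, polaron or Markov approximation is used.

\subsection{Influence of excitation-number conservation}

Replace $\Omega$ by $z\Omega$ with complex $z$, and call the resulting state $\Psi(z)$. Define $c_f=\int d\omega f^*(\omega)c(\omega)$, so that $[c_f,c_f^\dagger]=\bar n$. By Eq.~\eqref{f},
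\begin{equation}
[c_f,H(t)]=\tfrac12\Omega^*(t)S=\frac{\partial H(t)}{\partial z^*}.
\end{equation}
This is the differential form of the equivalence between a classical drive and a coherent input~\cite{mollow}. It follows that $c_f\Psi$ and $\partial\Psi/\partial z^*$ both solve
\begin{equation}
i\dot\Xi=H\Xi+\tfrac12\Omega^*S\Psi,\qquad \Xi(0)=0 .
\end{equation}
They are therefore equal, and integrating this equation gives
\begin{equation}\label{cfnorm}
\|c_f\Psi\|\leq\Theta/2 .
\end{equation}

Next, $e^{i\varphi Q}H(z)e^{-i\varphi Q}=H(ze^{i\varphi})$, and the initial state has $Q=0$. Hence $\Psi(se^{i\varphi})=e^{i\varphi Q}\Psi(s)$. At $z=1$ we have $\partial/\partial z^*=(\partial_s+i\partial_\varphi)/2$, which yields the identity
\begin{equation}\label{ward}
c_f\Psi=\tfrac12(\partial_s-Q)\Psi .
\end{equation}
We take its inner product with $N\Psi$. Since $\mathrm{Re}\langle N\Psi|\partial_s\Psi\rangle=\chi N_c$ and $\langle NQ\rangle\geq\langle N^2\rangle\geq N_c$,
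\begin{equation}\label{lower}
-2\,\mathrm{Re}\langle Nc_f\rangle=\langle NQ\rangle-\chi N_c\geq(1-\chi)N_c .
\end{equation}

The same expectation value is bounded above by the multi-photon content. With $h(N)=\sqrt{N/(N+1)}$, we have $Nc_f=h(N)\,c_f\sqrt{N(N-1)}$. The Cauchy-Schwarz inequality then gives
\begin{align}
|\langle Nc_f\rangle|^2&\leq G\,\|c_f^\dagger h(N)\Psi\|^2\nonumber\\
&=G\big[\bar n\|h(N)\Psi\|^2+\|h(N+1)c_f\Psi\|^2\big]\nonumber\\
&\leq G\big[\bar nN_c/2+\Theta^2/4\big].\label{upper}
\end{align}
The last step uses $h^2(N)\leq N/2$ on the nonnegative integers, $h\leq1$, and Eq.~\eqref{cfnorm}. Equations~\eqref{lower} and~\eqref{upper} prove Eq.~\eqref{main}.

The slope can be eliminated. Let $\mu=\max_\varphi\|e^{i\varphi}S+\text{H.c.}\|$, which is $1$ for two levels and $\sqrt2$ with the biexciton. Then $\|\partial_s\Psi\|\leq\mu\Theta/2$. Since $\chi N_c=\mathrm{Re}\langle(N-N_c)\Psi|\partial_s\Psi\rangle$, the quantity $\chi N_c$ is at most $\mu\Theta/2$ times the standard deviation of $N$. For any value of $\chi$, therefore,
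\begin{equation}\label{tradeoff}
\sqrt{G(2\bar nN_c+\Theta^2)}+\frac{\mu\Theta}{2}\sqrt{G+N_c-N_c^2}\geq N_c .
\end{equation}
In particular, no pulse with finite $\bar n$ and $\Theta$ gives both $N_c=1$ and $G=0$.

\subsection{Influence of the photonic environment}

The limit has a simple origin. To absorb a laser photon, the QD must radiate a field that interferes destructively with the laser. This field has an amplitude of at least about $1/(2\sqrt{\bar n})$, and it accompanies the wanted photon.

The environment enters through $\bar n$. For a flat reservoir with decay rate $\Gamma$, $\bar n=\int|\Omega|^2dt/(4\Gamma)$ scales as $T^{-1}$, and Eq.~\eqref{main} is linear in $T$. For a cavity with $\kappa T\ll1$, Eq.~\eqref{nbar} scales as $T^{-3}$, and the limit is cubic.

Equation~\eqref{main} covers chirped, two-color, swing-up and phonon-assisted excitation. It becomes weak when a filter blocks the laser frequencies, since $\bar n$ is then very large. It does not cover time gating of the output, or the addition of a coherent field to it~\cite{gonzalez}.

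\section{Short-pulse theory}\label{short}

We now find which pulses achieve the cubic law. From here on the QD has two levels, as in the fidelity optimization of Ref.~\cite{gustin18}. Treating the cavity mode explicitly,
\begin{align}
H={}&\tfrac12(\Omega\sigma^++\Omega^*\sigma^-)+g(\sigma^+a+\sigma^-a^\dagger)\nonumber\\
&+\sigma^+\sigma^-B+\sum_{\mathbf q}\omega_{\mathbf q}b_{\mathbf q}^\dagger b_{\mathbf q},
\end{align}
with collapse operators $\sqrt\kappa\,a$ and $\sqrt\gamma\,\sigma^-$. The operator $B=\Delta+\sum_{\mathbf q}\lambda_{\mathbf q}(b_{\mathbf q}+b_{\mathbf q}^\dagger)$ includes the bare detuning $\Delta$. The phonons have the spectral function $J_p(\omega)=\alpha\omega^3e^{-\omega^2/2\omega_b^2}$ and start in a thermal state $\Phi$ at any temperature. They are kept in the state vector throughout.

Two constants describe the emission after the pulse. Let $\eta$ be the probability that the state $\ket{e,0}\Phi$ yields a collected photon. This is the efficiency of an instantaneously inverted QD~\cite{ilessmith}. Let $\eta_2$ be the probability that $\ket{e,1}\Phi$ yields two.

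\subsection{Exciton-cavity scattering}

Let $U(t,t')$ be the propagator of the QD under the drive alone. We write $r(t,t')=\bra{e}U(t,t')\ket{g}$ and $p=|r(T,0)|^2$, and define
\begin{align}
w(t)&=r(T,t)\,r(t,0),\qquad W(t)=\int_0^tw(t')\,dt',\\
F(t)&=\int_0^Tdt'\,r(T,t_>)\,r(t_>,t_<)\,r(t_<,0),
\end{align}
where $t_>$ and $t_<$ are the later and earlier of $t$ and $t'$. The function $w$ is the amplitude to be excited, to emit at time $t$, and to be excited again.

We decompose the state at time $T$ according to its record of quantum jumps~\cite{carmichael}, and expand each component about the driven QD and the free phonons. Consider a term with $m$ cavity-coupling vertices, $l$ phonon vertices, $j$ damping vertices, $k$ cavity jumps and $q$ background jumps. Its norm is of order $T^\nu$, with
\begin{equation}\label{nu}
\nu=m+l+j+(k+q)/2 .
\end{equation}
Appendix~\ref{appA} shows that all terms of order $\nu$ or higher sum to $O(T^\nu)$, with a constant independent of the pulse.

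The number of photons eventually collected is at most
\begin{equation}
K=k+a^\dagger a+\sigma^+\sigma^-,
\end{equation}
evaluated at time $T$. Only terms with $K\geq2$ contribute to $G$, and these need $m\geq1$. There are exactly three with $\nu<2$:
\begin{subequations}\label{terms}
\begin{align}
&-ig\,W(T)\ket{e,1}\Phi&&\text{(no jump)},\label{t1}\\
&-ig\sqrt\kappa\,W(t)\ket{e,0}\Phi&&\text{(cavity jump at $t$)},\label{t2}\\
&-ig\sqrt\gamma\,F(t)\ket{e,1}\Phi&&\text{(background jump at $t$)}.\label{t3}
\end{align}
\end{subequations}
The first has $\nu=1$ and the others have $\nu=3/2$. Different records do not interfere in $G$, and the remaining terms of each record are smaller by at least a full power of $T$. Hence
\begin{equation}\label{quad}
G=2\eta_2g^2|W(T)|^2+O(T^3).
\end{equation}
This is the cavity suppression found in Ref.~\cite{gustin18}: the error is quadratic in $T$ rather than linear.

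We call a pulse \emph{balanced} if $W(T)=0$. For such a pulse the term~\eqref{t1} vanishes. Records with an even number of jumps then contribute $O(T^4)$, and
\begin{equation}\label{cubic}
G=2g^2\!\int_0^T\!\!dt\,\big[\eta\kappa|W(t)|^2+\eta_2\gamma|F(t)|^2\big]+O(T^4).
\end{equation}
The field that the QD places in the cavity is reabsorbed before the pulse ends. A second photon appears at leading order only if something leaks out in the meantime.

The same expansion gives, for a fixed pulse shape compressed in time,
\begin{equation}\label{Nc}
N_c=\eta p+O(T),\qquad\partial_sN_c=\eta\,\partial_sp+O(T).
\end{equation}
Balancing therefore costs no efficiency in this limit.

For a resonant pulse we write $\Omega=\dot\theta$, with $\theta$ real, $\theta(0)=0$ and $\theta(T)=\theta_f$. Then $r(t,t')=-i\sin\{[\theta(t)-\theta(t')]/2\}$, and
\begin{equation}\label{w}
w=\tfrac12(\cos y_0-\cos y),\quad y=\theta-y_0,\quad y_0=\theta_f/2 .
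\end{equation}
A $\pi$ pulse is balanced when $\int\sin\theta\,dt=0$. This is impossible if $\Omega\geq0$, so every such pulse has a quadratic error.

A balanced $\pi$ pulse can be built from three half-period sine lobes with areas $-u$, $\pi+2u$, $-u$ and durations $T_1$, $T_2$, $T_1$. Integrating $\sin\theta$ over each lobe gives the condition
\begin{equation}
\frac{T_1}{T_2}=\frac{\mathrm J_0(\pi/2+u)}{2\sin(u/2)\,\mathrm J_0(u/2)},
\end{equation}
where $\mathrm J_0$ is the Bessel function. For $u=\pi/6$ the ratio is close to $1/3$.

\subsection{Exciton-phonon scattering}

The pulse also lowers the efficiency, because phonons spoil the inversion. To isolate this error we set $\gamma=0$, take a resonant $\pi$ pulse, and calculate the probability $P_{\rm fail}$ that $K=0$. The only such term with $\nu<2$ has a single phonon vertex. For a resonant pulse $\bra{g}U(T,t)\ket{e}=r(T,t)$, so this term is
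\begin{equation}
-i\int_0^Tdt\,w(t)B(t)\ket{g,0}\Phi .
\end{equation}
The second moment of the phonon noise spectrum is finite, so $\|[B(t)-B(0)]\Phi\|=O(T)$. It follows that
\begin{equation}\label{fail}
P_{\rm fail}=
\begin{cases}
\langle B^2\rangle|W(T)|^2+O(T^3),&\text{in general},\\
O(T^4),&\text{if balanced}.
\end{cases}
\end{equation}
The same condition thus removes the leading part of both pulse-induced errors.

If the phonons are also absent, a balanced $\pi$ pulse gives exactly one photon with probability $P_1=1-O(T^3)$, in a pure wavepacket. Then $\mathrm{Tr}\,\mathsf G_1^2\geq P_1^2$ and $N_c=1+O(T^3)$, so Eq.~\eqref{I} gives $1-\mathcal I=O(T^3)$. By Eq.~\eqref{quad}, an unbalanced pulse has $1-\mathcal I$ of order at least $T^2$.

\subsection{Influence of spectral filtering}

Consider a fixed filter that transmits the cavity line and has $\int\mathcal T\,d\omega<\infty$. It leaves the quadratic law~\eqref{quad} in place, because the extra photon in Eq.~\eqref{t1} is stored in the cavity and emerges within its line. For a balanced pulse the extra photon is broadband, and the filter is effective.

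To see this, write the filtered quantity as
\begin{equation}
G_{\mathcal T}=\iint d\omega\,d\omega'\,\mathcal T(\omega)\mathcal T(\omega')\|c(\omega)c(\omega')\Psi\|^2 .
\end{equation}
Its square root is a seminorm of $\Psi$, bounded by $\sqrt G$. The term~\eqref{t2} evolves into one photon with temporal wavefunction $g\sqrt\kappa\,W(t)$, together with at most one later photon. Its value of $G_{\mathcal T}$ is at most four times the transmitted weight of the first photon. That weight is at most
\begin{equation}
g^2\kappa\Big(\int_0^T|W|\,dt\Big)^2\int\frac{d\omega}{2\pi}\,\mathcal T=O(T^4).
\end{equation}
The triangle inequality now gives
\begin{equation}\label{filter}
\sqrt{G_{\mathcal T}}=\Big[2\eta_{2,\mathcal T}\,g^2\gamma\int_0^T|F|^2dt\Big]^{1/2}+O(T^2),
\end{equation}
where $\eta_{2,\mathcal T}$ is $\eta_2$ evaluated behind the filter. The coefficient of the cubic law is thus set by $\gamma$ in place of $\kappa$, even if the filter is much wider than the cavity line. Appendix~\ref{appC} shows that $F$ cannot vanish identically for a balanced inverting pulse. When $\gamma>0$, no fixed inverting pulse shape improves on the cubic exponent, with or without such a filter.

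\section{Reaching the limit}\label{optimal}

By Eqs.~\eqref{nbar} and~\eqref{cubic}, at $\gamma=0$ the product $\bar nG$ for a short balanced resonant pulse is proportional to $\int\ddot\theta^2dt\int W^2dt$. Two integrations by parts give $\int\ddot\theta\,W\,dt=-\int w\,d\theta$, which depends only on $\theta_f$. The product is therefore smallest when $W\propto\ddot\theta$.

Let $0<\theta_f\leq\pi$, introduce a time scale $\tau$, and let primes denote derivatives with respect to $x=(t-T/2)/\tau$. By Eq.~\eqref{w}, the condition for the minimum is
\begin{equation}\label{ode}
y'''=\cos y_0-\cos y,\qquad y(\pm\infty)=\pm y_0 .
\end{equation}
For a $\pi$ pulse this reads $\theta'''=-\sin\theta$. Appendix~\ref{appB} proves that a solution exists and approaches its limits exponentially, through damped oscillations. The corresponding pulse has decaying side lobes of alternating sign. It is automatically balanced, because $W=\tau y''/2$ vanishes at both ends.

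The required integral is known without solving Eq.~\eqref{ode}. With $V(y)=\sin y-y\cos y_0$,
\begin{equation}\label{lyap}
\big[y'y''+V(y)\big]'=(y'')^2 ,
\end{equation}
so that $\int(y'')^2dx=2V_0$, where $V_0=V(y_0)>0$. As $\tau\to0$, Eq.~\eqref{Nc} gives $N_c\to\eta\sin^2y_0$ and $\chi\to y_0\cot y_0$. Hence $(1-\chi)^2N_c\to\eta V_0^2$. Inserting the solution in Eq.~\eqref{nbar} and in the leading term of Eq.~\eqref{cubic} gives
\begin{equation}\label{values}
\bar n\simeq\frac{V_0}{2g^2\kappa\tau^3},\qquad
G\simeq\eta g^2\kappa\tau^3V_0\Big(1+C\frac{\eta_2\gamma}{\eta\kappa}\Big).
\end{equation}
Here $C=\int|F|^2dt/\int|W|^2dt$ is a finite number that depends only on $\theta_f$.

Appendix~\ref{appB} also shows that the tails can be cut off while keeping the pulse exactly balanced and changing these integrals arbitrarily little. For every $\theta_f\in(0,\pi]$ and $\delta>0$ there is therefore a smooth pulse of finite duration for which
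\begin{equation}\label{sharp}
\boxed{\,1\leq\lim_{\tau\to0}\frac{2\bar nN_c\,g^{(2)}}{(1-\chi)^2}\leq1+\delta+C\frac{\eta_2\gamma}{\eta\kappa}\,}
\end{equation}
The left inequality is Eq.~\eqref{main}, since $\Theta$ stays fixed while $\bar n\to\infty$. The right one follows from Eq.~\eqref{values}.

Thus at $\gamma=0$ the limit~\eqref{main} is attained asymptotically, with its constant, along the whole rising side of the Rabi curve and at any temperature. No chirped, multi-color or phonon-assisted pulse with the same $\bar n$, $N_c$ and $\chi$, and with $\Theta^2\ll\bar n$, can do better at leading order. For $\theta_f=\pi$, Eq.~\eqref{fail} shows further that the total probability of $K\neq1$ approaches $1/(4\bar n)$. For $\gamma>0$ the exponent is unchanged, and the constant is fixed to within a relative correction of order $\gamma/\kappa$. This ratio is $0.002$ to $0.01$ in the optimized examples of Ref.~\cite{gustin18}.

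For comparison, take the Gaussian $\pi$ pulse $\Omega=(\sqrt\pi/\tau_p)e^{-t^2/\tau_p^2}$. It has
\begin{equation}
\bar n\simeq\frac{\pi^{3/2}}{4\sqrt2\,g^2\kappa\tau_p^3},\qquad
\frac{|W(T)|}{\tau_p}=\frac12\int dx\,\cos\Big(\frac\pi2\,\mathrm{erf}\,x\Big),
\end{equation}
and the last expression is about $0.745$. The optimal pulse with the same $\bar n$ has $\tau\approx0.80\,\tau_p$. At leading order, with $\gamma=0$ and $\eta=\eta_2=1$,
\begin{equation}
g^{(2)}_{\rm Gauss}\approx1.11\,g^2\tau_p^2,\qquad
g^{(2)}_{\rm opt}\approx0.51\,g^2\kappa\tau_p^3 .
\end{equation}
One operating point of Ref.~\cite{gustin18} is $\hbar g=20~\mu$eV, $\hbar\kappa=50~\mu$eV and $\tau_p=1$~ps, for which $\bar n\approx1.4\times10^4$. The two leading-order values are then $1.0\times10^{-3}$ and $3.6\times10^{-5}$. They differ by a factor of almost $30$ at the same photon number.

These two numbers omit the phonon corrections, which enter the remainders through $\langle B^2\rangle^{1/2}\approx0.5~\text{ps}^{-1}$ for the parameters of Ref.~\cite{gustin18}. Such corrections cannot violate Eq.~\eqref{main}, but they will reduce the gain at $1$~ps, and we have not evaluated them there. We expect the asymptotic regime to require sub-picosecond pulses, and hence a transition without a nearby biexciton, such as that of a charged QD. The phonon scattering that occurs after the pulse~\cite{ilessmith} is not removed by pulse shaping.

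\section{Conclusions}\label{conc}

We have derived an exact limit to the purity of a coherently driven single photon source, valid for arbitrary pulses in the presence of phonons, background emission and the biexciton. For a QD in a cavity the limit is cubic in the pulse duration, one power better than ordinary $\pi$ pulses achieve. Balanced pulses reach this power, and they also remove the leading phonon-induced inversion error. Among them, the solution of Eq.~\eqref{ode} attains the limit itself for a two-level QD, as the pulse is shortened and $\gamma/\kappa\to0$. The design criteria of Ref.~\cite{gustin18} should therefore be supplemented by the condition $\int\sin\theta\,dt=0$, which needs only a resonant pulse with sign-reversed side lobes. Whether the limit can also be attained when the biexciton is coupled to the drive remains open.

\appendix

\section{Convergence of the short-pulse expansion}\label{appA}

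Between jumps the state evolves under $H-\frac i2(\kappa a^\dagger a+\gamma\sigma^+\sigma^-)$. In a term with $m$ coupling vertices the cavity never holds more than $m$ photons. Each coupling vertex then has norm at most $g\sqrt m$, and each damping vertex at most $(\kappa m+\gamma)/2$. The two kinds of jump have norms at most $\sqrt{\kappa m}$ and $\sqrt\gamma$. The propagators $U$ are unitary for any pulse.

The phonon operators act on a separate tensor factor. Let $\Lambda=|\Delta|+\langle(B-\Delta)^2\rangle^{1/2}$. Wick's theorem gives
\begin{equation}
\|B(t_1)\cdots B(t_l)\Phi\|^2\leq(2l-1)!!\,\Lambda^{2l}\leq l!\,(2\Lambda^2)^l .
\end{equation}
Summing over the orderings of the vertices gives an integration volume $T^{m+l+j}/(m!\,l!\,j!)$. The jump times range over a volume $T^{k+q}/(k!\,q!)$, which enters the norm through its square root. The norm of the term is therefore at most
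\begin{align}\label{major}
&\frac{(g\sqrt m\,T)^m}{m!}\,\frac{(\sqrt2\Lambda T)^l}{\sqrt{l!}}\,\frac{[(\kappa m+\gamma)T/2]^j}{j!}\nonumber\\
&\qquad\times\frac{(\kappa mT)^{k/2}}{\sqrt{k!}}\,\frac{(\gamma T)^{q/2}}{\sqrt{q!}} .
\end{align}

Given the record, the final values of $N$ and $N(N-1)$ are represented at time $T$ by positive operators that commute with $K$. They are bounded by $K$ and $K(K-1)$, respectively. Since $K\leq m+1$, it suffices to sum Eq.~\eqref{major} with the weight $m+1$. The Cauchy-Schwarz inequality gives $\sum_nx^n/\sqrt{n!}\leq\sqrt2\,e^{x^2}$. After summing over $l$, $j$, $k$ and $q$, we are left with a finite factor times
\begin{equation}
\sum_m(m+1)\frac{\big(g\sqrt m\,Te^{3\kappa T/2}\big)^m}{m!},
\end{equation}
which converges for all $T$. The majorant is thus a convergent power series in $\sqrt T$ with nonnegative, pulse-independent coefficients. Its terms of order $\nu$ or higher sum to $O(T^\nu)$, as claimed.

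Each term depends on $s$ only through propagators $U$ over consecutive intervals. Differentiation with respect to $s$ therefore multiplies its bound by at most $\Theta/2$, which justifies the second part of Eq.~\eqref{Nc}.

\section{Existence of the optimal pulse}\label{appB}

Connecting orbits of similar third-order equations are classical~\cite{kopell}. We give a direct shooting proof. Equation~\eqref{ode} is invariant under $y(x)\to-y(-x)$. It is therefore enough to find a solution on $x\geq0$ with
\begin{equation}
y(0)=y''(0)=0,\qquad y'(0)=v,
\end{equation}
that tends to $y_0$. By Eq.~\eqref{lyap}, $L=y'y''+V(y)$ is nondecreasing, and $L(0)=0$.

Consider the interval $(-y_0,2\pi-y_0)$. Since $0<y_0\leq\pi/2$, the function $V$ is negative at both endpoints. A solution that reaches an endpoint has $y'y''=L-V>0$ there, and so crosses it with $y'\neq0$. The sets of $v$ for which the first exit is through the upper or the lower endpoint are consequently open and disjoint. Both are nonempty, because $|y'''|\leq2$ implies $|y-vx|\leq x^3/3$. As the real line is connected, some $v$ gives a solution that never exits.

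For this solution $y$ and $y'''$ are bounded, and hence so are $y'$ and $y''$. Then $L$ is bounded and $\int(y'')^2dx<\infty$. Since $y''$ is Lipschitz, $y''\to0$. Boundedness of $y$ then gives $y'\to0$, and boundedness of $y''''=y'\sin y$ gives $y'''\to0$. So $y$ converges to one of $-y_0$, $y_0$ and $2\pi-y_0$. At the limit $V=L(\infty)\geq0$, which selects $y_0$. The characteristic equation there is $\zeta^3=\sin y_0$. It has one positive root and two complex roots with negative real part, so the approach is exponential and oscillatory.

To obtain a finite pulse, interpolate smoothly to $\pm y_0$ on $R-1\leq|x|\leq R$. This changes $\int w\,dx$ from zero to $O(e^{-cR})$, for some $c>0$. Choose a fixed smooth function $\psi$ of compact support with $\int\psi\sin y\,dx\neq0$. By the implicit function theorem, adding $\epsilon\psi$ with $\epsilon=O(e^{-cR})$ restores $\int w\,dx=0$ exactly. The resulting pulse is balanced and has duration $T=2R\tau$. On $[-R,R]$ its $y''$ and $W/\tau$ differ from the original ones by $O(e^{-cR})$, so both converge in $L^2$ as $R\to\infty$.

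Finally, $|r(t,0)|$ decays exponentially for $x\to-\infty$ and $|r(T,t)|$ does so for $x\to+\infty$, uniformly in $R$. Hence $|F|/\tau$ is bounded by a constant times $(1+|x|)e^{-c|x|}$. The number $C$ is therefore finite, and its truncated values converge to it by dominated convergence. Equation~\eqref{sharp} follows by fixing a large $R$ and then letting $\tau\to0$.

\section{The background term cannot be cancelled}\label{appC}

Take any balanced pulse with $p=1$, not necessarily resonant, and write $U(t,0)\ket g=c_g(t)\ket g+c_e(t)\ket e$. Unitarity gives
\begin{equation}
r(t,t')=c_e(t)c_g^*(t')-c_g^*(t)c_e(t').
\end{equation}
The balance condition becomes $\int_0^Tc_g^*c_e\,dt=0$. Define $X(t)=\int_0^tc_e^2\,dt'$ and $Y(t)=\int_t^Tc_g^{*2}\,dt'$. Substitution in the definition of $F$ gives
\begin{equation}
F=c_e(T)\,\big(X\dot Y-\dot XY\big).
\end{equation}
There is an interval on which $|c_e|^2$ passes from $1/4$ to $3/4$ while staying between these values. There $\dot Y\neq0$, so $Y$ has finitely many zeros. If $F$ vanished identically, $X/Y$ would be constant between these zeros, and so would $|\dot X/\dot Y|=|c_e/c_g|^2$. By continuity $|c_e|^2$ would be constant on the whole interval, which is a contradiction. Hence $\int|F|^2dt>0$.

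\end{document}
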